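\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ao}{\mathring A}
\newcommand{\tm}{T_{max}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\sss}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}

\begin{document}

\title{Mean curvature flow of pinched submanifolds\\ of positively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a higher dimensional analogue of Grayson's theorem in positively curved manifolds which need not be symmetric. Under explicit bounds on the ambient curvature and its first derivative, a pinched closed submanifold moving by mean curvature either contracts to a round point, or exists forever and subconverges smoothly to a minimal submanifold. The pinching is measured in an operator norm, with constants independent of the dimension, and is new also in spheres and projective spaces. As an application we prove a Lusternik--Schnirelmann theorem: a closed simply connected $n$-manifold with $1\le K\le 1+\varepsilon_0$ and $|\nabla R|\le 1/8$ contains at least $n+1$ embedded minimal hyperspheres, where $\varepsilon_0>0$ does not depend on $n\geq 4$.
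\end{abstract}

\section{Introduction}

Consider a closed Riemannian manifold $(N,\bar g)$ of dimension $m+k$ with sectional curvature $\bar K\ge1$, and a smooth immersion $F_0:M\to N$ of a closed connected manifold of dimension $m\ge3$. Its mean curvature flow is the solution of
\begin{equation}\label{mcf}
\partial_tF=H,\qquad F(\cdot,0)=F_0,
\end{equation}
defined on a maximal interval $[0,\tm[$. We write $M_t$ for the submanifold at time $t$, and $\Ao_1,\dots,\Ao_k$ for its traceless shape operators in an orthonormal normal frame $\nu_1,\dots,\nu_k$. For $\theta\in[0,1/3]$ we set
$$
p=\frac{|H|}{m},\qquad \ell=\lambda_{\max}\Big(\sum_\alpha\Ao_\alpha^2\Big),\qquad \mu=\frac{|\Ao|^2}{m},\qquad \Phi=\theta\ell+(1-\theta)\mu .
$$
Thus $\ell$ is the largest eigenvalue of $\sum\Ao_\alpha^2$, and $\mu$ is the average eigenvalue.

The ambient space enters through three numbers.
\begin{itemize}
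\item $E\geq 0$ is the least constant such that $\overline{\rm Ric}\le(m+k-1+E)\bar g$.
\item $L$ is the maximum of $|\bar\nabla\bar R|$ evaluated on five unit vectors.
\item $W$ is the maximum, over all tangent $m$-planes with orthonormal basis $e_i$ and normal basis $\nu_\alpha$, of the norm of $\omega_{i\alpha}=\sum_j\bar R(e_i,e_j,\nu_\alpha,e_j)$.
\end{itemize}
One always has $W^2\le kE^2/4$, and $W=0$ if $k=1$ and $N$ is Einstein. Our main result is the following.

\begin{Theorem}\label{main}
Put $c=1$ if $k=1$ and $c=9$ if $k\ge2$. Let $\theta\in[0,1/3]$ and $a,b>0$ satisfy
\begin{equation}\label{conda}
a\le\frac13,\qquad ca<1-\theta,\qquad a<\theta+\frac{1-\theta}{m-1},
\end{equation}
\begin{equation}\label{condb}
b(1+ca)<(2-\kappa)a,\qquad cb+\frac Em+\kappa<1,
\end{equation}
where
$$
\kappa=\frac{6(k-1)E}{m}+2L\sqrt{\frac kb}+\frac{3W^2}{m^3b}.
$$
If the inequality
\begin{equation}\label{pinch}
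\Phi\le ap^2+b
\end{equation}
holds on $M_0$, then it holds on every $M_t$, and there are two possibilities:
\begin{itemize}
\item[1)] $\tm<\infty$ and $M_t$ contracts to a round point;
\item[2)] $\tm=\infty$, and every sequence of times tending to infinity has a subsequence along which $M_t$ converges smoothly, up to reparametrization, to a minimal immersion of $M$.
\end{itemize}
In case 2) the whole flow converges if $\bar g$ is analytic, and the limit is totally geodesic if $L=0$.
\end{Theorem}

For $\theta=0$, condition \eqref{pinch} is the usual quadratic pinching. For $\theta>0$ it admits much larger classes. Here are some cases, where $\lambda_1\le\dots\le\lambda_m$ denote the principal curvatures of a hypersurface and the projective spaces have $1\le\bar K\le4$.

\begin{Corollary}\label{cases}
The alternative of Theorem \ref{main} holds in each of the following situations.
\begin{itemize}
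\item[a)] $k=1$, $N$ is $\sss^{m+1}$, $\cp^n$ with $n\ge4$, or $\hp^n$ with $n\ge5$, and
$(\lambda_m-\lambda_1)^2<p^2+\frac32$.
\item[b)] $k=1$, $N$ is any closed manifold with $1\le\bar K\le\frac98$ and $L\le\frac18$, and
$(\lambda_m-\lambda_1)^2\le p^2+\frac34$.
\item[c)] $N=\sss^{m+k}$, $k$ is arbitrary, and $\ell+10\mu\le p^2+1$.
\item[d)] $N=\cp^n$ with $m\ge31k$, or $N=\hp^n$ with $m\ge93k$, and $\ell+10\mu\le p^2+\frac12$.
\end{itemize}
In a) and c), $M$ is diffeomorphic to $\sss^m$. In d), it is diffeomorphic to $\sss^m$ or to a linear subspace of $N$.
\end{Corollary}

For hypersurfaces the topology is determined in every ambient space.

\begin{Corollary}\label{top}
In Theorem \ref{main}, let $k=1$ and let $F_0$ be two-sided. Then $M$ is diffeomorphic to $\sss^m$, and case 2) can occur only if $N$ is covered by a topological sphere.
\end{Corollary}

Because the constants do not deteriorate with $m$, the flow yields the following existence theorem.

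\begin{Theorem}\label{LS}
There is $\varepsilon_0>0$, independent of the dimension, with this property. Every closed simply connected Riemannian manifold of dimension $n\ge4$ with $1\le\bar K\le1+\varepsilon_0$ and $L\le\frac18$ contains at least $n+1$ embedded minimal hypersurfaces diffeomorphic to $\sss^{n-1}$.
\end{Theorem}

The model for these results is the theorem of Grayson \cite{Gr}: an embedded closed curve in a closed surface either shrinks to a point or approaches a closed geodesic. He used it to prove the Lusternik--Schnirelmann theorem on three simple closed geodesics. In higher dimension, contraction to a round point is known in general ambient spaces by the work of Huisken \cite{H1,H2}, Andrews and Baker \cite{AB}, and Liu, Xu and Zhao \cite{LXZ}. Their hypotheses exclude minimal limits. Both behaviours were obtained by Huisken \cite{H3} and Baker \cite{Ba} in the sphere, and by Pipoli and Sinestrari \cite{PS} in projective spaces. For hypersurfaces their results read as follows.

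\begin{Theorem}\label{old}{\rm\cite{H3,PS}}
Let $M_0$ be a closed hypersurface of $\sss^{m+1}$ with $m\ge3$, or of $\cp^n$ or $\hp^n$ with $n\ge3$. If $|A|^2<\frac1{m-1}|H|^2+2$, then the flow converges to a round point or, in the sphere, possibly to an equator.
\end{Theorem}

Pipoli and Sinestrari expected similar theorems in more general spaces of positive curvature. Later work refined the pinching function in spheres and in $\cp^n$ (Lei and Xu \cite{LX1,LX2}), and treated the other symmetric spaces of rank one (Koike, Mizumura and Uenoyama \cite{KMU}). Theorem \ref{main} confirms the expectation for an explicit open class of metrics, in which the limit need not be totally geodesic. For $m\geq 4$ it contains Theorem \ref{old}: take $\theta=0$, and let $a$ and $b$ be slightly smaller than $\frac1{m-1}$ and $\frac2m$.

All the conditions just quoted are bounds for $|\Ao|^2$ in terms of $|H|$. For fixed $p>0$, any such bound must stay finite as $m\to\infty$, because of the products $\sss^1\times\sss^{m-1}\subset\sss^{m+1}$. Condition \eqref{pinch} allows $|\Ao|^2$ to be of order $m$. This is what Theorem \ref{LS} needs, since the natural sweepouts of a pinched manifold are almost umbilic only in operator norm. Corollary \ref{cases} a) also proves, for hypersurfaces, the conjecture of Xu, Huang and Zhao that the alternative holds in the sphere when $|A(u,u)-A(v,v)|^2<4/3$ for all unit vectors $u,v$; see \cite[Conjecture 5.8]{LX3}.

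Tensorial pinching conditions have recently been introduced by Chow \cite{Ch} and by Nguyen and Vogiatzi \cite{NV}, who prove convergence to a round point. The new features here are the stationary limit and the ambient geometry. Maximizing a curvature quantity over unit vectors is familiar from the rigidity theorems of Ejiri \cite{Ej} and Gauchman \cite{Ga}. As for Theorem \ref{LS}, White \cite{W1} found minimal spheres by perturbation, for metrics in an unspecified neighbourhood of the round one. In dimension three much more is known, by Haslhofer and Ketover \cite{HK} and by Wang and Zhou \cite{WZ}. We know of no earlier statement which is uniform in the dimension.

Our results have two limitations. We need a bound on $\bar\nabla\bar R$, so arbitrary metrics of positive curvature are not covered. Also, the constants for $k\ge2$ are not optimized, and in $\cp^n$ our range of codimensions is smaller than in \cite{PS,LX2}.

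Section 2 collects the evolution equations, and Section 3 shows that \eqref{pinch} is preserved. In Section 4 we prove that regions of large curvature are almost umbilic, without integral estimates. Sections 5 and 6 treat finite and infinite maximal time. Corollary \ref{cases} is proved in Section 7, and Theorem \ref{LS} in Section 8.

\section{Preliminaries}

Latin indices refer to an orthonormal tangent frame $e_1,\dots,e_m$, and Greek indices to the normal frame. Our sign convention is $\bar K(e_i,e_j)=\bar R_{ijij}$. For matrices, $|X|$ is the Hilbert--Schmidt norm and $\|X\|$ is the operator norm. We put
$$
P=\frac Hm=\sum_\alpha P_\alpha\nu_\alpha,\qquad S_{\alpha\beta}=\la\Ao_\alpha,\Ao_\beta\ra,\qquad G^2=\frac{|\nabla\Ao|^2}{m}.
$$

Let $R'$ be the difference between $\bar R$ and the curvature tensor of constant curvature $1$. Each form $R'(\cdot,v,\cdot,v)$ is positive semidefinite. The sum of these forms over an orthonormal basis of $TN$ is at most $E\bar g$. Hence $\bar K\le1+E$, and the form
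$$
r=\sum_{j=1}^mR'(\cdot,e_j,\cdot,e_j)
$$
satisfies $0\le r\le E\bar g$. The tensor $\omega$ is the mixed block of $r$. Its operator norm is therefore at most $E/2$, which gives $W^2\le kE^2/4$. When $k=1$ it is the mixed block of $\overline{\rm Ric}$.

For a symmetric matrix $X$ define
$$
\mathcal W(X)_{ij}=\sum_l(r_{il}X_{lj}+X_{il}r_{lj})-2\sum_{l,q}R'_{iljq}X_{lq},
$$
and set
$$
(\Omega_{\alpha\beta})_{ij}=\bar R_{ij\alpha\beta},\qquad
(\mathcal D_\alpha)_{ij}=\sum_l\big(\bar\nabla_l\bar R_{lij\alpha}-\bar\nabla_i\bar R_{jll\alpha}\big).
$$
Berger's inequality \cite{Ka} bounds $\bar R$ on four orthonormal vectors by $\frac23(\max\bar K-\min\bar K)$. Thus
\begin{equation}\label{bounds}
\Omega_{\alpha\alpha}=0,\qquad\|\Omega_{\alpha\beta}\|\le\tfrac23E,\qquad\|\mathcal D_\alpha\|\le2mL .
\end{equation}

The evolution of the second fundamental form was computed in \cite{AB,Ba}, with a time derivative $\nabla_t$ compatible with the metrics of the tangent and normal bundles. Separating the trace from the traceless part, that equation becomes the following.

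\begin{Lemma}\label{evol}
Along the flow \eqref{mcf},
\begin{align*}
(\nabla_t-\Delta)P_\alpha&=\sum_\beta(S_{\alpha\beta}+mP_\alpha P_\beta+r_{\alpha\beta})P_\beta+mP_\alpha,\\
(\nabla_t-\Delta)\Ao_\alpha&=\sum_\beta(S_{\alpha\beta}+mP_\alpha P_\beta+r_{\alpha\beta})\Ao_\beta-m\Ao_\alpha+\sum_\beta[\Ao_\beta,[\Ao_\beta,\Ao_\alpha]]\\
&\quad-\mathcal W(\Ao_\alpha)+2\sum_\beta[\Omega_{\alpha\beta},\Ao_\beta]+\mathcal D_\alpha .
\end{align*}
In Euclidean space the same holds without $mP_\alpha$, $-m\Ao_\alpha$ and the terms containing $r,\mathcal W,\Omega,\mathcal D$.
\end{Lemma}

The next inequality is a version of \cite[Lemma 2.2]{H2}.

\begin{Lemma}\label{kato}
We have $|\nabla P|^2\le\frac53G^2+9W^2/m^2$. In particular, for $a\le\frac13$ and $\theta\le\frac13$,
\begin{equation}\label{gradterms}
a|\nabla P|^2-(1-\theta)G^2\le-\frac{G^2}9+\frac{3W^2}{m^2}.
\end{equation}
\end{Lemma}
\proof Let $v={\rm div}\Ao$ and $Z_{lij}=\delta_{li}v_j+\delta_{lj}v_i-\frac2m\delta_{ij}v_l$. Then $\la\nabla\Ao,Z\ra=2|v|^2$ and $|Z|^2=\frac{2(m+2)(m-1)}m|v|^2$. By the Cauchy--Schwarz inequality,
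$$
\frac{|v|^2}{(m-1)^2}\le\frac{m+2}{2(m-1)}G^2\le\frac54G^2 .
$$
The traced Codazzi equation gives $(m-1)|\nabla P|\le|v|+W$. We conclude using $(x+y)^2\le\frac43x^2+4y^2$ and $m\ge3$.\cvd

Finally, we will use the main result of \cite{LXZ} in the following form.

\begin{Theorem}\label{lxz}{\rm\cite{LXZ}}
There is $b_0$, depending only on $N$ and $m$, such that a closed submanifold with
$|A|^2<\min\{\frac4{3m},\frac1{m-1}\}|H|^2-b_0$
contracts to a round point in finite time.
\end{Theorem}

\section{Invariance of pinching}

Fix a point of the flow. Choose the normal frame there so that $P=p\nu_1$, and put
$$
\mu_-=\frac1m\sum_{\alpha\ge2}|\Ao_\alpha|^2 .
$$
Let $B=\sum\Ao_\alpha^2$, and let $u$ be a unit vector with $Bu=\ell u$. On matrices we use the inner product
$$
\la X,Y\ra_u=\theta\la Xu,Yu\ra+\frac{1-\theta}m\la X,Y\ra .
$$
Then $\Phi=\sum_\alpha|\Ao_\alpha|_u^2$ and $|X|_u\le\|X\|$. We also have $\ell/m\le\mu\le\Phi$ and $\|\Ao_\alpha\|^2\le\ell$. We first estimate the commutators.

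\begin{Lemma}\label{comm}
$\displaystyle\sum_{\alpha,\beta}\la[\Ao_\beta,[\Ao_\beta,\Ao_\alpha]],\Ao_\alpha\ra_u\le8m\mu_-\Phi$.
\end{Lemma}
\proof The bound $B\le\ell$ gives $\sum_\alpha|\Ao_\alpha\Ao_\beta|^2\le\ell|\Ao_\beta|^2$ for each $\beta\ge2$. Moreover $|\Ao_\alpha\Ao_1|^2\le\ell|\Ao_\alpha|^2$ for each $\alpha\ge2$. Hence
\begin{equation}\label{prod}
\sum_{\alpha\ne\beta}|\Ao_\alpha\Ao_\beta|^2\le2m\ell\mu_- ,
\end{equation}
and so
$$
\sum_{\alpha,\beta}\la[\Ao_\beta,[\Ao_\beta,\Ao_\alpha]],\Ao_\alpha\ra=\sum_{\alpha\neq\beta}|[\Ao_\alpha,\Ao_\beta]|^2\le8m\ell\mu_-.
$$
Next set $x_{\alpha\beta}=\Ao_\alpha\Ao_\beta u$. Expanding the commutators,
$$
\sum_{\alpha,\beta}\la[\Ao_\beta,[\Ao_\beta,\Ao_\alpha]]u,\Ao_\alpha u\ra=\sum_{\alpha\ne\beta}\Big(|x_{\beta\alpha}|^2-2\la x_{\alpha\beta},x_{\beta\alpha}\ra+\la\Ao_\beta^2u,\Ao_\alpha^2u\ra\Big).
$$
By \eqref{prod}, the first two terms contribute at most $6m\ell\mu_-$. The third contributes
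$$
|Bu|^2-\sum_\alpha|\Ao_\alpha^2u|^2\le\ell^2-|\Ao_1u|^4\le2\ell\sum_{\alpha\ge2}|\Ao_\alpha u|^2\le2m\ell\mu_- .
$$
The sum in the statement is therefore at most $8m\mu_-\,\ell\,(\theta+\frac{1-\theta}m)\le8m\mu_-\Phi$.\cvd

We turn to the terms coming from the ambient curvature. It is important that the first of them costs nothing when $k=1$.

\begin{Lemma}\label{amb}
We have
\begin{align*}
-\sum_\alpha\la\mathcal W(\Ao_\alpha),\Ao_\alpha\ra_u&\le(k-1)E\Phi,\\
2\sum_{\alpha,\beta}\la[\Omega_{\alpha\beta},\Ao_\beta],\Ao_\alpha\ra_u&\le4(k-1)E\Phi,\\
\sum_\alpha\la\mathcal D_\alpha,\Ao_\alpha\ra_u&\le2mL\sqrt{k\Phi}.
\end{align*}
\end{Lemma}
\proof Let $X$ be symmetric, with eigenvalues $x_j$ and eigenbasis $e_j$. Then
$$
\la\mathcal W(X),X\ra=\sum_{i,j}R'_{ijij}(x_i-x_j)^2\ge0.
$$
Since the forms $R'(\cdot,e_j,\cdot,e_j)$ are semidefinite, we also have
\begin{align*}
\la\mathcal W(X)u,Xu\ra&=r(u,X^2u)+r(Xu,Xu)-2\sum_jx_jR'(u,e_j,Xu,e_j)\\
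&\ge r(u,X^2u)-\|X\|^2r(u,u).
\end{align*}
We sum over $X=\Ao_\alpha$ and use $Bu=\ell u$. The right-hand side becomes
$$
\Big(\ell-\sum_\alpha\|\Ao_\alpha\|^2\Big)r(u,u)\ge-(k-1)E\ell .
$$
This proves the first inequality.

The second is trivial for $k=1$, so let $k\ge2$. Note that $\sum_{\alpha,\beta}|x_{\alpha\beta}|^2=\sum_\beta\la B\Ao_\beta u,\Ao_\beta u\ra\le\ell^2$. By \eqref{bounds},
\begin{align*}
2\sum_{\alpha,\beta}\la[\Omega_{\alpha\beta},\Ao_\beta]u,\Ao_\alpha u\ra&\le\frac{4E}3\sum_{\alpha\ne\beta}\big(|\Ao_\alpha u||\Ao_\beta u|+|x_{\beta\alpha}|\big)\\
&\le\frac{4E}3\big(k-1+\sqrt{k(k-1)}\big)\ell\le4(k-1)E\ell .
\end{align*}
Similarly,
$$
2\sum_{\alpha,\beta}\la[\Omega_{\alpha\beta},\Ao_\beta],\Ao_\alpha\ra\le\frac{8E}3\sum_{\alpha\ne\beta}|\Ao_\alpha||\Ao_\beta|\le\frac83(k-1)E|\Ao|^2 .
$$
Together these give the second inequality. The third follows from \eqref{bounds} and the Cauchy--Schwarz inequality.\cvd

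The function $\Phi$ is only Lipschitz, so its evolution is expressed with barriers.

\begin{Proposition}\label{key}
Let $a'>0$ and $Q=\Phi-a'p^2$. Near any point of the flow there is a smooth function $\tilde Q\le Q$ which agrees with $Q$ at that point and satisfies there
\begin{align}
\tfrac12\heat\tilde Q\le{}&a'|\nabla P|^2-(1-\theta)G^2\nonumber\\
&+m(\mu+p^2+8\mu_-)Q-m(1-\theta-9a')p^2\mu_-\label{keyineq}\\
&-m(\Phi+a'p^2)+2mL\sqrt{k\Phi}+e.\nonumber
\end{align}
Here $e=r(\nu_1,\nu_1)Q$ if $k=1$, and $e=6(k-1)E\Phi$ if $k\ge2$. For a flow in Euclidean space the last line is absent.
\end{Proposition}
\proof Extend $u$ by parallel transport along radial geodesics, and then in time. At the given point $\nabla u$, $\Delta u$ and $\nabla_tu$ vanish. Set $\tilde Q=\sum_\alpha|\Ao_\alpha|_u^2-a'p^2$. At that point,
\begin{align*}
\tfrac12\heat\tilde Q\le{}& a'|\nabla P|^2-(1-\theta)G^2\\
&+\sum_\alpha\la(\nabla_t-\Delta)\Ao_\alpha,\Ao_\alpha\ra_u-a'\la(\nabla_t-\Delta)P,P\ra .
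\end{align*}
We substitute Lemma \ref{evol}. The matrix $Y_{\alpha\beta}=\la\Ao_\alpha,\Ao_\beta\ra_u$ is positive semidefinite with trace $\Phi$. Hence ${\rm tr}(SY)\le m\mu\Phi$. Also $Y_{11}\le\Phi-(1-\theta)\mu_-$ and $S_{11}=m(\mu-\mu_-)$. The terms containing $S_{\alpha\beta}+mP_\alpha P_\beta$ therefore give
$$
{\rm tr}(SY)+mp^2Y_{11}-a'p^2(S_{11}+mp^2)\le m(\mu+p^2)Q-m(1-\theta-a')p^2\mu_- .
$$
By Lemma \ref{comm}, the double commutators add at most $8m\mu_-(Q+a'p^2)$. This accounts for the second line of \eqref{keyineq}.

The terms $-m\Ao_\alpha$ and $mP_\alpha$ give $-m(\Phi+a'p^2)$. The terms with $r_{\alpha\beta}$ give $\sum r_{\alpha\beta}Y_{\alpha\beta}-a'r(P,P)$. This equals $r(\nu_1,\nu_1)Q$ if $k=1$, and is at most $E\Phi\le(k-1)E\Phi$ if $k\ge2$. Lemma \ref{amb} bounds the remaining terms.\cvd

\begin{Proposition}\label{inv}
Under the hypotheses of Theorem \ref{main}, inequality \eqref{pinch} is preserved by the flow.
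\end{Proposition}
\proof Conditions \eqref{condb} remain true when $b$ is slightly increased. So it is enough to show that the strict inequality $Q:=\Phi-ap^2<b$ is preserved.

At a first point where $Q=b$ we have $\heat\tilde Q\ge0$. There $\Phi=ap^2+b\ge b$, so that
$$
\frac{3W^2}{m^2}+2mL\sqrt{k\Phi}+e\le m\kappa\Phi+Eb .
$$
Moreover $\mu+8\mu_-\le c\Phi$ and $(1-\theta-9a)\mu_-\ge0$; recall that $\mu_-=0$ when $k=1$. Then \eqref{gradterms} and \eqref{keyineq} give
\begin{align*}
\frac1{2m}\heat\tilde Q&\le(c\Phi+p^2)b-(1-\kappa)\Phi-ap^2+\frac Emb\\
&=\big(b(1+ca)-(2-\kappa)a\big)p^2+\Big(cb+\frac Em+\kappa-1\Big)b .
\end{align*}
This is negative by \eqref{condb}, a contradiction.\cvd

\section{The traceless second fundamental form}

In this section and the next we consider the flows of a $C^\infty$-compact family of initial immersions, all satisfying the hypotheses of Theorem \ref{main} with the same $\theta,a,b$. Constants depend on $N$, on these parameters and on the family. They do not depend on time or on the member of the family.

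Put $w=1+p^2$. By Proposition \ref{inv} we have $|A|^2\le Cw$. The next estimate adapts an argument of Huisken and Sinestrari \cite[\S6]{HS}.

\begin{Proposition}\label{grad}
We have $|\nabla A|^2\le Cw^2$ and $|\nabla^2A|^2\le Cw^3$.
\end{Proposition}
\proof Write $U=|\nabla A|^2$ and $V=|\nabla^2A|^2$. Differentiating the evolution equation of $A$ gives, in the standard way,
\begin{equation}\label{U}
\heat U\le-2V+Cw(U+w^2).
\end{equation}
Let $a'=a+\frac1{50}$ and $z=1+b+a'p^2-\Phi$. By \eqref{pinch}, $z$ is comparable to $w$. Lemma \ref{kato} gives
$$
(1-\theta)G^2-a'|\nabla P|^2\ge\big(\tfrac19-\tfrac1{30}\big)G^2-C\qquad\text{and}\qquad U\le CG^2+C.
$$
So by Proposition \ref{key}, at any point there is a smooth $\tilde z\ge z$, touching $z$ there, with
$$
\heat\tilde z\ge c_1U-Cw^2,\qquad c_1>0 .
$$

Suppose that $U/z^2$ reaches a new maximum, larger than $1$, at a positive time. Then $U/\tilde z^2$ has a maximum at the same point, so $\nabla\log U=2\nabla\log\tilde z$ there. From \eqref{U} and $|\nabla U|^2\le4UV$ we obtain
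$$
\heat\log U\le\tfrac12|\nabla\log U|^2+Cw=2|\nabla\log\tilde z|^2+Cw .
$$
On the other hand,
$$
\heat\log\tilde z\ge c_1U/z-Cw+|\nabla\log\tilde z|^2.
$$
Therefore $0\le\heat\log(U/\tilde z^2)\le Cw-2c_1U/z$. This proves the first bound.

It follows that $|\nabla w|^2\le Cw^3$ and $|\heat w|\le Cw^2$. By \eqref{U}, the bounded function $\psi=U/w^2$ satisfies
$$
\heat\psi\le-V/w^2+Cw,\qquad|\nabla\psi|^2\le C(V/w^2+w).
$$
Differentiating the equation of $A$ twice and using the first bound, we also get
$$
\heat V\le-2|\nabla^3A|^2+Cw(V+w^3).
$$
Consider a new maximum of $\log(V/w^3)+\epsilon\psi$ at which $V\ge w^3$. There $\nabla\log V=3\nabla\log w-\epsilon\nabla\psi$, and hence
$$
0\le\tfrac12|\nabla\log V|^2+Cw-\epsilon V/w^2\le(C\epsilon^2-\epsilon)V/w^2+Cw .
$$
Fixing $\epsilon>0$ small gives the second bound.\cvd

We now use a blow-up and the strong maximum principle, in the spirit of White's proof of convexity estimates \cite{W2}.

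\begin{Theorem}\label{umb}
For every $\eta>0$ there is $p_0$ such that $|\Ao|\le\eta p$ and $|\nabla P|\le\eta p^2$ at all points where $p\ge p_0$.
\end{Theorem}
\proof Take any sequence of points $(x_j,t_j)$, on flows of the family, with $p_j=p(x_j,t_j)\to\infty$. If there is no such sequence, there is nothing to prove. By compactness of the family, the times $t_j$ are bounded away from zero.

Proposition \ref{grad} gives $|\nabla w|\le Cw^{3/2}$ and $|\partial_tw|\le Cw^2$. So there is a fixed $\rho>0$ such that $p$ is comparable to $p_j$ on
$$
B_{t_j}(x_j,\rho/p_j)\times[t_j-\rho^2/p_j^2,\,t_j],
$$
where the ball is intrinsic. We rescale by $p_j$ and apply interior estimates. On a smaller backward neighbourhood, a subsequence converges smoothly to a mean curvature flow in $\mathbb R^{m+k}$. This limit has $p>0$ everywhere and $p=1$ at the base point.

Let $a_*\in[0,a]$ be the upper limit of $\Phi/p^2$ as $p\to\infty$, over all points of all the flows. Suppose that $a_*>0$, and choose a sequence realizing it. On the limit flow, $Q=\Phi-a_*p^2$ is nonpositive and vanishes at the base point. The Euclidean versions of \eqref{gradterms} and \eqref{keyineq} give
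\begin{equation}\label{smp}
\tfrac12\heat Q\le-\tfrac19G^2-m(1-\theta-9a_*)p^2\mu_-\le0
\end{equation}
in the barrier sense. By the strong maximum principle, $Q\equiv0$. Every point is then a maximum, so \eqref{smp} forces $G\equiv0$ and $\mu_-\equiv0$. By Lemma \ref{kato}, also $\nabla P\equiv0$.

Thus $A=h\otimes\nu_1$, where $h$ is a parallel symmetric tensor. By the Ricci identity and the Gauss equation, its eigenvalues satisfy $h_ih_j(h_i-h_j)=0$. So the nonzero eigenvalues are all equal. Let $q<m$ be the multiplicity of the eigenvalue zero. If $q=0$, then $\Phi=0$, which contradicts $a_*>0$. If $q\ge1$, then $\ell\ge p^2$ and $\mu=\frac q{m-q}p^2$. This gives
$$
a_*\ge\theta+\frac{1-\theta}{m-1}>a,
$$
again a contradiction.

Hence $a_*=0$, which is the first assertion. Every blow-up limit is then totally umbilic, and has $\nabla P=0$ by Lemma \ref{kato}. This gives the second assertion.\cvd

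\section{Finite maximal time}

\begin{Proposition}\label{fin}
There is $p_1$ such that any flow of the family on which $p$ somewhere exceeds $p_1$ contracts to a round point in finite time.
\end{Proposition}
\proof Apply Theorem \ref{umb} with $\eta=1/100$, and suppose that $\bar p=p(x,t)\ge2p_0$. The function $1/p$ is $\eta$-Lipschitz where $p\ge p_0$. So $p\ge\bar p/(1+2\pi\eta)$ on the intrinsic ball of radius $2\pi/\bar p$ about $x$.

By the Gauss equation, the sectional curvature of $M_t$ on this ball is at least $(1-2\eta-\eta^2)p^2\ge\bar p^2/2$. By Myers' argument, no minimizing geodesic from $x$ is longer than $\sqrt2\pi/\bar p$. Therefore the ball is all of $M$.

We conclude that $|A|^2\le(m+\eta^2)p^2$ everywhere on $M_t$. Since
$$
\min\Big\{\frac4{3m},\frac1{m-1}\Big\}|H|^2\ge(m+1)p^2,
$$
Theorem \ref{lxz} applies as soon as $\bar p$ is large enough.\cvd

If $\tm<\infty$, then $|A|$ is unbounded, and by \eqref{pinch} so is $p$. Thus we are in case 1) of Theorem \ref{main}.

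\section{Infinite maximal time}

Let $\tm=\infty$. By Proposition \ref{fin} and \eqref{pinch}, $|A|$ is bounded. Hence all the derivatives of $A$ are bounded. These bounds are uniform over a compact family of initial data.

Intrinsic balls of a fixed small radius have volume bounded below, while the total volume decreases. So the intrinsic diameter is bounded too, and the immersions $M_t$ form a precompact set in the smooth topology, up to reparametrization. Since
$$
\int_0^\infty\!\!\int_{M_t}|H|^2\le{\rm vol}(M_0),
$$
the derivative bounds imply $\max_{M_t}|H|\to0$. This proves that 2) holds. If $\bar g$ is analytic, subconvergence implies convergence by the theorem of Simon \cite{Si}.

Suppose now that $L=0$. A limit is a stationary flow with $P\equiv0$ and $\Phi\le b$. If $\Phi$ had a positive maximum, \eqref{keyineq} would give at that point
$$
0\le\Big(cb-1+\frac Em+\frac{6(k-1)E}m\Big)\Phi .
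$$
This contradicts \eqref{condb}. So $\Phi\equiv0$ and the limit is totally geodesic. The proof of Theorem \ref{main} is complete.

We record a fact about two-sided hypersurfaces. Their scalar mean curvature satisfies
$$
\heat H=\big(|A|^2+\overline{\rm Ric}(\nu,\nu)\big)H .
$$
Hence, if $H>0$ at some time, then $H$ stays positive and its minimum grows exponentially. Case 2) is then impossible.

\bigskip
\noindent\emph{Proof of Corollary \ref{top}.} In case 1), $M$ is a sphere. In case 2), let $\Sigma$ be a limit. As $\overline{\rm Ric}>0$, the first eigenvalue of its Jacobi operator is negative. Let $\varphi>0$ be a first eigenfunction.

For small $s>0$, the normal graphs of $\pm s\varphi$ have nonzero mean curvature vector pointing away from $\Sigma$. They satisfy \eqref{pinch} with a slightly larger $b$. By the fact just recorded, their flows move monotonically and contract to round points. In particular $M$ is diffeomorphic to $\sss^m$.

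On each side of $\Sigma$, the graphs, the flow and a final small ball define a locally injective map of a closed ball into $N$, with boundary $\Sigma$. Gluing the two maps gives a local homeomorphism from a topological sphere to $N$. This is a covering.\cvd

\section{Spheres and projective spaces}

\noindent\emph{Proof of Corollary \ref{cases}.} For a hypersurface, let $-x\le0\le y$ be the extreme eigenvalues of $\Ao$. Then $(\Ao+x)(y-\Ao)\ge0$, and taking the trace gives $\mu\le xy$. Therefore
$$
\ell+2\mu\le(x+y)^2=(\lambda_m-\lambda_1)^2 .
$$
In a) and b) we take $\theta=a=\frac13$, so that $3\Phi=\ell+2\mu$.

In a) we have $L=W=0$, and $E=0,3,9$ for $\sss^{m+1},\cp^n,\hp^n$ respectively. Thus $\kappa=0$ and $E\le m/2$, and every $b<\frac12$ satisfies \eqref{condb}.

In b) we take $b=\frac14$. Here $E\le m/8$ and $W\le m/16$, so $\kappa\le\frac12+\frac1{64}$. Again \eqref{condb} holds.

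In c) and d) we take $\theta=a=\frac1{11}$, so that $11\Phi=\ell+10\mu$. In c) we have $E=\kappa=0$, and $b=\frac1{11}$ is admissible. In d) we take $b=\frac1{22}$. The hypothesis is $m\ge31kE/3$, so
$$
cb+\frac Em+\kappa\le\frac9{22}+\frac{(6k-5)E}m+\frac{33kE^2}{2m^3}\le\frac9{22}+\frac{18}{31}<1 .
$$
In particular $\kappa<1$, and the first inequality in \eqref{condb} follows.

In a), c) and d) any limit is totally geodesic. By the classification in \cite{Wo}, a totally geodesic submanifold of these dimensions is a great sphere or a linear subspace over the same field. These are simply connected, and in a projective space none of them is a real hypersurface. The topological statements follow.\cvd

\begin{Example}{\rm
Consider the product $\sss^1\times\sss^{m-1}\subset\sss^{m+1}$ whose principal curvatures are $s$, with multiplicity $m-1$, and $-1/s$. For large $s$ it collapses to a circle. As $s\to\infty$ we have $\Phi/p^2\to\theta+\frac{1-\theta}{m-1}$. So the last bound in \eqref{conda} cannot be increased.

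If instead $s$ is fixed and $m\to\infty$, then $p\to s$ and $(\lambda_m-\lambda_1)^2-p^2\to2+s^{-2}$. Hence, in a statement valid for all dimensions, the coefficient of $p^2$ in Corollary \ref{cases} a) is optimal, and $\frac32$ cannot be replaced by a number larger than $2$.
}\end{Example}

\section{Minimal hyperspheres}

In this section $N$ is closed and simply connected, of dimension $n=m+1\geq 4$, with $1\le\bar K\le1+\varepsilon$. We write $o(1)$ for a quantity which tends to zero with $\varepsilon$, uniformly in $n$ and $N$. Hessians are measured in operator norm. We first construct substitutes for the linear functions on the round sphere.

\begin{Lemma}\label{fun}
If $\varepsilon$ is small, there is a smooth family of functions $f_v$ on $N$, with $v\in\sss^n$, such that
$$
f_{-v}=-f_v,\qquad\bar\nabla^2f_v+f_v\bar g=o(1),\qquad f_v^2+|\bar\nabla f_v|^2=1+o(1).
$$
\end{Lemma}
\proof We use the comparison theorems in \cite{CE}. The diameter of $N$ is at most $\pi$, and by Klingenberg's estimate the injectivity radius is at least $\pi/\sqrt{1+\varepsilon}$. Let $d_x$ denote the distance from $x$. Hessian comparison gives
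$$
\bar\nabla^2\cos d_x+(\cos d_x)\bar g=o(1)\qquad\text{on }\{d_x\le5\pi/6\}.
$$
Let $y$ be a point farthest from $x$. Every triangle has perimeter at most $2\pi$, and $d_x(y)=\pi+o(1)$. Hence $d_x+d_y=\pi+o(1)$ on $N$.

It follows that $\sigma=\cos d_x+\cos d_y$ and its Hessian are $o(1)$ on $\{\pi/4\le d_x\le3\pi/4\}$. By Taylor's formula along geodesics, $\bar\nabla\sigma=o(1)$ on $\{\pi/3\le d_x\le2\pi/3\}$. Fix a cutoff $\chi$ equal to $1$ on $[0,\pi/3]$ and to $0$ on $[2\pi/3,\pi]$. The smooth function
$$
f^x=\chi(d_x)\cos d_x-(1-\chi(d_x))\cos d_y
$$
then satisfies $\bar\nabla^2f^x+f^x\bar g=o(1)$ on $N$. Also $f^x(x)=1$ and $\bar\nabla f^x(x)=0$.

Fix $x_0\in N$ and regard $\sss^n$ as the unit sphere of $\mathbb R\oplus T_{x_0}N$. Write $v=(\cos s,\xi\sin s)$, with $|\xi|=1$ and $0\le s\le\pi$, and let $x=\exp_{x_0}(s\xi)$. Integrating the Hessian equation along this geodesic from $x$ back to $x_0$, we find
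$$
\big(f^x(x_0),\bar\nabla f^x(x_0)\big)=v+o(1).
$$
This condition and the Hessian bound are preserved by convex combinations. So a partition of unity on $\sss^n$ produces a smooth family $\hat f_v$ satisfying both. The family $f_v=\frac12(\hat f_v-\hat f_{-v})$ satisfies them too, and is odd in $v$.

Finally, the Hessian bound shows that $(f_v^2+|\bar\nabla f_v|^2)^{1/2}$ has Lipschitz constant $o(1)$. Its value at $x_0$ is $1+o(1)$.\cvd

\noindent\emph{Proof of Theorem \ref{LS}.} We take $\varepsilon=\varepsilon_0\le\frac18$ small, independently of $n$, and argue in three steps.

\medskip
\emph{Step 1: a family of pinched spheres.} At a critical point of $f_v$ we have $|f_v|=1+o(1)$. So every critical point is a nondegenerate maximum or minimum. As $N$ is connected, there is exactly one of each. For $y=(v,s)$ in $Y=\sss^n\times[-\frac12,\frac12]$, the level set
$$
M^y=\{f_v=s\}
$$
is therefore an embedded sphere, which bounds $\Omega^y=\{f_v>s\}$. The involution $y\mapsto-y$ preserves the hypersurface and exchanges its two sides.

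The principal curvatures of $M^y$ with respect to the inner normal are $s/\sqrt{1-s^2}+o(1)$. Hence Corollary \ref{cases} b) applies to this compact family. The flows $M^y_t$ remain embedded, and bound regions $\Omega^y_t$.

Let $Y_+$ be the set of those $y$ for which, at some time, the mean curvature vector points strictly into $\Omega_t^y$ everywhere. Let $Y_-=-Y_+$. These sets are open, and they are disjoint because the sign of $H$ is preserved. They contain $\{s=\frac12\}$ and $\{s=-\frac12\}$ respectively. Thus
$$
Z=Y\setminus(Y_+\cup Y_-)
$$
is compact, symmetric and nonempty. A flow which contracts to a round point becomes strictly mean convex. So the flows with $y\in Z$ are all in case 2). By Section 6, the set $\mathcal K=\{M_t^y:y\in Z,\ t\ge0\}$ is precompact in the smooth topology.

Any minimal immersion in the closure of $\mathcal K$ is an embedding. Indeed, it is a smooth limit of embeddings, so its sheets cannot cross. By the maximum principle, sheets which touch coincide. The immersion therefore covers an embedded hypersurface, which is two-sided since $N$ is simply connected. The sheets of a nearby embedded sphere over it are ordered by height, and connectedness leaves only one.

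\medskip
\emph{Step 2: an odd map on $Z$.} We may assume that $N$ has only finitely many embedded minimal hyperspheres $\Sigma_1,\dots,\Sigma_J$. Denote the two sides of $\Sigma_i$ by $\Omega_i^\pm$. For a region $\Omega$, let $D_i^\pm(\Omega)$ be the volume of its symmetric difference with $\Omega_i^\pm$. Choose $\rho<{\rm vol}(N)/3$ so small that none of the finitely many numbers $D_i^\pm(\Omega_j^\pm)$, for any choice of signs, lies in $[\rho,2\rho]$.

By precompactness and Step 1, there is $c_2>0$ such that $\|H\|_{L^2}\ge c_2$ whenever $y\in Z$ and some $D_i^\pm(\Omega^y_t)$ lies in $[\rho,2\rho]$. Along the flow,
$$
\Big|\frac d{dt}D_i^\pm\Big|\le C\|H\|_{L^2},\qquad\frac d{dt}{\rm vol}(M^y_t)=-\|H\|_{L^2}^2 .
$$
So there is $\delta>0$ such that the volume of $M^y_t$ drops by at least $2\delta$ while $D_i^\pm$ crosses $[\rho,2\rho]$, in either direction. Define
$$
U_i^\pm=\big\{y\in Z:\ D_i^\pm(\Omega_t^y)<\rho\ \text{ and }\ |{\rm vol}(M_t^y)-{\rm vol}(\Sigma_i)|<\delta\ \text{ for some }t\big\}.
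$$
These sets are open in $Z$, and they cover $Z$ by Theorem \ref{main}. Clearly $U_i^-=-U_i^+$.

Moreover $U_i^+\cap U_i^-=\emptyset$. Otherwise, since $D_i^++D_i^-={\rm vol}(N)$, the function $D_i^+$ would cross $[\rho,2\rho]$ between two times at which the volumes differ by less than $2\delta$.

Take an even partition of unity $\chi_i$ on $Z$ subordinate to the sets $U_i^+\cup U_i^-$. Put $\phi_i=\pm\chi_i$ on $U_i^\pm$, and $\phi_i=0$ elsewhere. Then $\phi:Z\to\mathbb R^J\setminus\{0\}$ is continuous and odd.

\medskip
\emph{Step 3: conclusion.} Extend $\phi$ to a continuous odd map $Y\to\mathbb R^J$. Define $\zeta=\pm{\rm dist}(\cdot,Z)$ on $Y_\pm$, and $\zeta=0$ on $Z$. The map
$$
(\phi,\zeta):Y\to\mathbb R^{J+1}
$$
is continuous, odd and nowhere zero. Its last component is positive on $\{s=\frac12\}$ and negative on $\{s=-\frac12\}$.

Attach a cone to each end of $Y$, and extend the map linearly, sending the two vertices to $(0,\pm1)$. We obtain an odd map $\sss^{n+1}\to\mathbb R^{J+1}\setminus\{0\}$. The Borsuk--Ulam theorem gives $J\ge n+1$.\cvd

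\end{document}
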